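# Almost surely strongly aperiodic tilings of Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every one-ended right-angled Coxeter group we construct a finite set of tiles of the Davis complex that admits invariant random tilings and forces each of them to have no symmetry, almost surely. We also determine all Coxeter groups that have an aperiodic set of tiles with an invariant measure.

## §0 Introduction

Dranishnikov and Schroeder [DS] showed that the Davis complex of a Coxeter group has a tiling which, together with all its limits, is strictly balanced and strongly aperiodic. These are properties of a chosen tiling, and the matching rules are not shown to force them. The aperiodic *sets* of tiles in [DS], like those of Block and Weinberger [BW], are aperiodic because they are unbalanced. In this paper we force aperiodicity and keep the balance.

We express balance by a measure. A finite set of tiles is *measured* if its space of tilings has an invariant probability measure. Then the average weight of a tile is zero for every weight function. So if one tile of positive frequency has positive weight, another has negative weight. This is the strict balance of [DS], except that weight functions with sum zero on every such tile are not excluded.

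A set of tiles is *aperiodic* if it admits tilings but none with a cocompact symmetry group. We call it *almost surely strongly aperiodic* if it is measured and, for **every** invariant probability measure, almost every tiling has trivial symmetry group.

**Theorem 1.** *The Davis complex of a Coxeter group has a measured aperiodic set of tiles if and only if the group is not virtually free.*

**Theorem 2.** *The Davis complex of an infinite right-angled Coxeter group has an almost surely strongly aperiodic set of tiles if and only if the group is one-ended.*

Theorem 2 is the main result. It applies also to surface groups and to the hyperbolic plane, and to our knowledge it is new in these cases as well. It does not exclude a null set of symmetric tilings.

Later work on the questions of [DS] went in three directions.

- Limit aperiodic colorings exist on all countable groups [GJS], even with invariant measures [ST], but they are not defined by local rules.
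- Strongly aperiodic sets of tiles exist in $\mathbb H^2$ [GS] and on all one-ended hyperbolic groups [CGR]. A tiling in [CGR] determines a boundary point, so there is no invariant measure.
- Measured aperiodic sets of tiles in $\mathbb H^2$ were built from horoball packings in [BHRS] and [Bo]. What is proved there is the absence of cofinite symmetry groups.

Our tiles record the carries of a linear action on a torus, in the spirit of Kari [K]. The carries form a cocycle, and a symplectic area measures how far this cocycle is from a coboundary. Local rules can force the mean area to vanish. For closed surfaces and finite-dimensional coefficients, the positivity of this area is the known definiteness of Meyer's signature form for maximal representations (see [M], [BIW]). We prove the version we need directly.

In §1 we turn conditions on mean values into local rules. The linear action is defined in §2, and the area is studied in §3. Theorem 1 is proved in §4 and Theorem 2 in §5.

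## §1 Local rules and invariant measures

All groups are finitely generated and all invariant measures are probability measures. A group $G$ acts on $A^G$, with $A$ finite, by $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$. A *subshift of finite type* (SFT) is a subset defined by forbidding the translates of finitely many finite patterns.

Let $(\Gamma,S)$ be a Coxeter system. Its Davis complex [D] is a union of chambers $\gamma C$, where $\gamma C$ and $\gamma sC$ share a face of type $s$. A tile is a copy of $C$ with colored faces, and the colors record the types. Tiles are placed by elements of $\Gamma$, and adjacent faces must have opposite colors.

The tilings form an SFT. Conversely, every SFT over $\Gamma$ is isomorphic to a space of tilings. Take as tiles the allowed patterns on a large ball $O$, color the $s$-face by the pattern on $O\cap sO$, and let the opposition be translation by $s$. So we work with SFTs and use the terms of §0 for them.

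If $Y$ is an SFT over $H\subset G$, imposing its rules on every left coset of $H$ gives an SFT $Y^G$ over $G$. An invariant measure on $Y$ gives an invariant product measure on $Y^G$.

**Proposition 1.** *Let $H\subset G$ have finite index. Then $G$ has an almost surely strongly aperiodic SFT if and only if $H$ does.*

*Proof.* An SFT over $G$ is an SFT over $H$ with a larger alphabet, and an $H$-invariant measure is absolutely continuous with respect to its $G$-average. This proves one direction and lets us assume in the other that $H$ is normal. Given $Y$ over $H$, take $Y^G\times G/H$. The stabilizer of a point lies in $H$ and fixes the restriction of that point to $H$. ∎

Let $G$ act on a probability space $\Omega$, always preserving the measure. On functions with values in a representation $\rho$ it acts by $(\gamma f)(x)=\rho(\gamma)f(\gamma^{-1}x)$. A measurable $f$ with finitely many values gives an equivariant coding $x\mapsto(f(\gamma^{-1}x))_\gamma$. Thus finitely many identities between translates of such functions define a measured SFT.

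For bounded real functions write $f\sim f'$ if $f-f'$ is a finite sum of terms $\gamma b-b$ with $b\in L^\infty(\Omega)$. This relation passes to extensions of $\Omega$. By conditional expectation it also passes to factors on which $f$ and $f'$ are defined.

**Lemma 1.** *Let a Coxeter group act on $\Omega$, and let $f\sim0$ be integer-valued. Then on an extension of $\Omega$ there are bounded integer-valued functions $\phi_s$ with*
$$s\phi_s=-\phi_s,\qquad f=\sum_{s\in S}\phi_s .$$

*Proof.* This is a standard rounding argument. Telescoping gives real solutions $\phi_s=sb_s-b_s$, bounded by an integer $M$. Then $\Phi(\gamma,\gamma s)=\phi_s(\gamma^{-1}x)$ is an invariant random flow on the Cayley graph whose divergence is the coding of $f$. The invariant laws of flows bounded by $M$, with this law of the divergence, form a compact set. Choose one maximizing $\sum_s\mathbb E\,\Phi(1,s)^2$.

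The edges with non-integer values then form a forest. Otherwise, for some $n$ and $\epsilon$, with positive probability there are cycles of length at most $n$ whose values are all $\epsilon$-far from $\mathbb Z$. Give these cycles independent uniform labels and keep those whose label is smaller than the labels of all others meeting them. Adding $\pm\epsilon$ around each kept cycle, with fair signs, increases the maximum.

At a vertex, the fractional parts of the outgoing values have integer sum. So these values can be rounded up or down at random, preserving their means and their sum. The law obtained on an edge is the same from both ends. Hence these laws combine into a Markov field on each tree of the forest. Finally, join the resulting integer flow with $\Omega$, relatively independently over its divergence. ∎

The identities of Lemma 1 are local rules, and they force $\int f=0$ for every invariant measure. When we adjoin the $\phi_s$ and these rules, we say that we *balance* $f$. If $f$ has finitely many rational values, we first clear denominators.

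A *surface group* is the fundamental group of a closed orientable surface of genus at least one.

**Lemma 2.** *Let $\Sigma\subset G$ be a surface group with standard generators $g_j$, and let $G$ act on $\Lambda\cong\mathbb Z^n$. Suppose that $h:\Omega\to\Lambda$ equals $\sum_j(g_j-1)b_j$ with $b_j\in L^\infty(\Omega;\Lambda\otimes\mathbb R)$. Then on an extension of $\Omega$ we have $h=\sum_j(g_j-1)F_j$ with $F_j$ bounded and $\Lambda$-valued.*

*Proof.* Let $T=(\Lambda\otimes\mathbb R)/\Lambda$. Make $T^G$ a $\Sigma$-module by $(\gamma\cdot u)(\delta)=\rho(\gamma)u(\delta\gamma)$. This module is coinduced, so Poincaré duality gives $H_1(\Sigma;T^G)\cong H^1(\Sigma;T^G)=0$. Thus the 2-cell of the surface gives elements $D_j\in\mathbb Z\Sigma$ with $\sum(g_j-1)D_j=0$, such that every solution of $\sum(g_j-1)\cdot u_j=0$ has the form $u_j=D_j\cdot\psi$.

For almost every $x$, the functions $u_j(\delta)=b_j(\delta^{-1}x)\bmod\Lambda$ are such a solution. The corresponding $\psi$ form a coset of a compact group. Choose $\psi$ by Haar measure. The pairs $(x,\psi)$, with left translation on $\psi$, form an extension of $\Omega$. Let $\Psi$ be a bounded measurable lift of $\psi(1)$, and put $F_j=b_j-D_j\Psi$. ∎

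## §2 Clifford modules of right-angled groups

Let $\Gamma$ be right-angled. Let $\Delta$ be the graph on $S$ in which commuting generators are adjacent, and let $\Gamma'$ be the commutator subgroup, which has finite index.

A symmetric form $B$ on $E=\mathbb R^S$, with basis $e_s$, is *admissible* if $B(e_s,e_s)=1$, $B(e_s,e_t)=0$ for adjacent $s,t$, and all other entries are negative even integers. All principal minors are odd, hence nonzero. The reflections $r_s(w)=w-2B(w,e_s)e_s$ give a faithful representation of $\Gamma$ [V].

Let $Cl$ be the Clifford algebra, with $e_se_t+e_te_s=2B(e_s,e_t)$. Choose symmetric signed permutation matrices $\varepsilon_s$ that anticommute for adjacent generators and commute otherwise. For example, order $S$ and take $\varepsilon_s=X_s\prod Z_t$ on $(\mathbb R^2)^{\otimes S}$, where $X,Z$ are the real Pauli matrices and $t<s$ runs over neighbors of $s$. Put
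$$V=Cl\otimes(\mathbb R^2)^{\otimes S},\qquad \rho(s)=e_s\otimes\varepsilon_s .$$
This is a representation of $\Gamma$. It preserves the lattice $\Lambda$ spanned by monomials in the $e_s$ tensored with standard basis vectors. Vectors $w\in E$ act on $V$ by left multiplication, and
$$\rho(s)\,w\,\rho(s)=-r_s(w).\tag{1}$$
In particular, $\rho$ is faithful on $\Gamma'$.

Let $u,v$ be distinct and non-adjacent. Then $z=e_ue_v$ satisfies $z+z^{-1}=2B(e_u,e_v)$, so $\rho(uv)$ has no eigenvalue of modulus one. Hence, for every nontrivial power $g$ of $uv$, the operator $1-g$ is invertible on $L^2(\Omega;V)$ and $L^\infty(\Omega;V)$, and likewise for $V^*$. The inverse is $\sum_{n\ge0}g^n$ on the contracted part and $-\sum_{n\ge1}g^{-n}$ on the expanded part.

**Lemma 3.** *There are a subgroup $\Gamma_0\subset\Gamma'$, normal and of finite index in $\Gamma$, and a decomposition $\Lambda\otimes\mathbb Q=\bigoplus V_j$ into $\Gamma_0$-modules that are irreducible over $\mathbb Q$ under every finite index subgroup of $\Gamma_0$.*

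*Proof.* Consider the rational even Clifford algebras of the components of the complement of $\Delta$. They are semisimple and commute, so they generate a semisimple algebra. It contains $\rho(\Gamma')$, since every letter occurs an even number of times in a word representing an element of $\Gamma'$. It is spanned by $\rho(\Gamma')$, since $\rho((uv)^2)=2B(e_u,e_v)e_ue_v-1$ for non-adjacent $u,v$.

So $\Lambda\otimes\mathbb Q$ is semisimple under $\Gamma'$, and hence under its finite index subgroups. Take such a subgroup with the largest number of irreducible summands and pass to its normal core. ∎

**Lemma 4.** *Suppose $\Gamma$ is not virtually abelian and acts affinely on $T=(V/\Lambda)^n$ with linear part $\rho^{\oplus n}$. Let $\Omega$ be the product of $T$ and a finite quotient of $\Gamma$, with Haar measure. Then $f\sim\int f$ for every $f\in L^\infty(\Omega)$.*

*Proof.* Some generator $u$ has two non-neighbors $v,w$. Choose a free subgroup $F=\langle a_1,a_2\rangle$ of rank two in $\langle u,v,w\rangle\cap\Gamma'$ that is trivial in the finite quotient.

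The Gram determinant of $e_u,e_v,e_w$ is negative. So their span has signature $(2,1)$ and even Clifford algebra $M_2(\mathbb R)$. Thus $F$ embeds in $GL_2(\mathbb R)$, and $V^*$ is a sum of copies of one faithful two-dimensional module. The stabilizer in $F$ of a nontrivial character of $T$ is therefore solvable.

It follows that $L^2_0(T)$ is weakly contained in the regular representation of $F$ and has no almost invariant vectors. So
$$\mu(U)(1-\mu(U))\le C\sum_i\mu(a_iU\,\triangle\,U)$$
for all measurable $U\subset T$. If $f\in L^\infty(T)$ has mean zero, integration over level sets gives
$$\Big|\int f\xi\Big|\le2C\|f\|_\infty\sum_i\|a_i\xi-\xi\|_1\qquad(\xi\in L^1(T)).$$
By the Hahn–Banach theorem, $f=\sum(a_i^{-1}b_i-b_i)$ with $b_i\in L^\infty$. Apply this on each copy of $T$. What remains is a function on a finite transitive set, which is equivalent to its mean. ∎

## §3 Area of polygons

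Let $k\ge3$. In this section $P$ is either an induced path $s_0,\dots,s_k$ or an induced cycle $s_0,\dots,s_{k+1}$ in $\Delta$. Write $e_i=e_{s_i}$, and let $E_P$ be the span of these vectors.

DEFINITION. $P$ is *convex* for $B$ if:

- the form $B$ has exactly two positive squares on $E_P$;
- the pairs $(e_i,e_{i+1})$, $0\le i<k$, lie in one component of the space of orthogonal pairs of positive vectors of $E_P$;
- there is a null vector $\nu\in E_P$ with $B(\nu,e_i)<0$ for $0\le i\le k$.

**Lemma 5.** *For every even $t\ge2$ there is an admissible choice of $B$ on $E_P$, with $B(e_0,e_k)=-t$, for which $P$ is convex.*

*Proof.* Give $\mathbb Q^3$ a basis of unit vectors $w_0,w_1,w_k$ with products
$$w_0\cdot w_1=0,\qquad w_0\cdot w_k=-t,\qquad w_1\cdot w_k=-2.$$
The signature is $(2,1)$. These vectors are outer normals to three sides of a right-angled hyperbolic pentagon, whose other two sides are common perpendiculars. Gluing on a right-angled pentagon along a side between those of $w_1$ and $w_k$ adds one side. So we obtain a right-angled $(k+2)$-gon with outer normals $w_0,\dots,w_{k+1}$.

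Perturb $w_2,\dots,w_{k-2}$ in turn to rational vectors, each orthogonal to its predecessor. The lines spanned by $w_{k-1}$ and $w_{k+1}$ are determined by their neighbors, so these vectors can be taken rational too. Multiply all $w_i$ with $i\ne0,1,k$ by a suitable large even integer. Then their squares exceed $1$, and the products for non-adjacent sides are negative even integers.

Put $B(e_i,e_j)=w_i\cdot w_j$ for $i\ne j$. Then $E_P$ is the orthogonal sum of $\mathbb R^{2,1}$ and a negative definite space, with $e_i=w_i+n_i$. Here $n_0=n_1=n_k=0$, and the other $n_i$ form an orthogonal basis of the second summand.

The pairs $(w_i,w_{i+1})$ are equally oriented frames at the corners of the polygon. The paths $(w_i+\tau n_i,\,w_{i+1}+\tau n_{i+1})$, $0\le\tau\le1$, join them to the pairs $(e_i,e_{i+1})$. Finally take $\nu=w_0+w_k+rw_{k+1}$, with $r>0$ chosen to make $\nu$ null. ∎

Let $P$ be convex. Choose a rational orthogonal basis of $E$ that begins with $e_0,e_1$ and contains a basis of $E_P$. Declare the monomials in this basis orthogonal in $Cl$, with squared length the product of $|B(a,a)|$ over their factors $a$. This gives a rational inner product on $V$ for which positive basis vectors act symmetrically and negative ones skew-symmetrically.

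Define the rational alternating form $\omega(y,y')=\langle e_0e_1y,y'\rangle$. Checking on the basis gives
$$\omega(wy,y')=-\omega(y,wy')\qquad(w\in E_P).\tag{2}$$
So $\rho(s)$ reverses the sign of $\omega$ for $s\in P$. For an orthogonal pair $a,b$ of positive vectors in $E_P$, the form $\omega(y,aby')$ is symmetric and nondegenerate. It is positive definite for $(e_0,e_1)$. By continuity,
$$\omega(y,e_ie_{i+1}y)>0\qquad(y\ne0,\ 0\le i<k).\tag{3}$$
We may multiply $\omega$ by any positive rational number.

Let $\mathcal H=L^2(\Omega;V)$. A cocycle $c:\Gamma\to\mathcal H$, with $c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$, defines an affine action $\xi\mapsto\gamma\xi+c(\gamma)$. By §2, the element $s_0s_k$ has a unique fixed point $\theta$. By uniqueness, $\theta$ is fixed by $s_0$, by $s_k$, and by every element commuting with $s_0s_k$. The point
$$p_i=\tfrac14\big(c(s_i)+c(s_{i+1})+c(s_is_{i+1})\big)$$
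is fixed by $s_i$ and $s_{i+1}$. Define a function on $\Omega$ by
$$q_P=\sum_{i=1}^{k-1}\omega(p_{i-1},p_i)+\omega(p_{k-1}-p_0,\theta)\quad\text{for a path},$$
$$q_P=\sum_{i\in\mathbb Z/(k+2)}\omega(p_{i-1},p_i)\quad\text{for a cycle}.$$

**Proposition 2.** *We have $\int q_P\ge0$, with equality if and only if every $s\in P$ fixes $\theta$.*

*Proof.* Put $[\xi,\eta]=\int\omega(\xi,\eta)$. Call $\sum[\xi_{i-1},\xi_i]$ the area of a closed polygon $(\xi_i)$ in $\mathcal H$. It is additive and translation invariant.

Let $A_i$ be the affine fixed set of $s_i$, and let $L_i$ be its direction. Since $s_i$ reverses the sign of the form, triangles in $A_i$ have area zero. In the case of a cycle, $s_{k+1}$ fixes $\theta$, and three triangles with vertex $\theta$ can be discarded. So in both cases $\int q_P$ is the area of $(\theta,p_0,\dots,p_{k-1})$. It vanishes if $\theta$ lies in every $A_i$.

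Let $K$ be the kernel of $\nu$ on $\mathcal H$, and put $\alpha_i=B(\nu,e_i)<0$. From $\nu^2=0$ and $\nu e_i+e_i\nu=2\alpha_i$ we get $K=\nu\mathcal H$. So $K$ is isotropic by (2).

We claim that $\mathcal H=K\oplus L_i$. Write the linear action of $s_i$ as $e_i\tau_i$, where $\tau_i$ is an involution commuting with $Cl$. The operator $\Pi=(e_i+\tau_i)\nu/2\alpha_i$ maps into $L_i$ and satisfies $\nu\Pi=\nu$. So $\mathcal H=K+L_i$. If $\xi\in K\cap L_i$, then $2\alpha_i\xi=\nu e_i\xi=\nu\tau_i\xi=0$. This proves the claim.

Let $z_i$ be the unique point of $A_i\cap(\theta+K)$, so that $z_0=z_k=\theta$. Inserting $z_i$ between $p_{i-1}$ and $p_i$ does not change the area, and the polygon $(z_i)$ has area zero. Hence
$$\int q_P=\sum_{i=0}^{k-1}[\,p_i-z_i,\ z_{i+1}-p_i\,].$$

Fix $i$ and split $\mathcal H$ into the joint eigenspaces $\mathcal H^{\pm\pm}$ of $s_i,s_{i+1}$. Let $a$ be the $\mathcal H^{+-}$-component of $p_i-z_i\in L_i$. Let $b$ be the $\mathcal H^{-+}$-component of $z_{i+1}-p_i\in L_{i+1}$. The other components lie in $L_i\cap L_{i+1}$, so the $i$-th term equals $[a,b]$.

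Write $\nu=\alpha_ie_i+\alpha_{i+1}e_{i+1}+w$ with $w$ orthogonal to $e_i,e_{i+1}$. By (1), the vector $e_i$ changes the second sign of an eigenspace, $e_{i+1}$ changes the first, and $w$ changes both. So the $\mathcal H^{++}$-component of the equation $\nu(z_{i+1}-z_i)=0$ is
$$\alpha_ie_ia+\alpha_{i+1}e_{i+1}b=0.$$
Therefore, by (3),
$$[a,b]=\frac{\alpha_i}{\alpha_{i+1}}[a,e_ie_{i+1}a]\ge0.$$
If equality holds, then $a=0$. Thus $z_i\in A_{i+1}$, and so $z_i=z_{i+1}$. If all the terms vanish, every $z_i$ equals $\theta$. ∎

## §4 Tilings with irrational frequencies

**Proposition 3.** *Let $G$ contain a surface group, and let $\alpha$ be a real quadratic irrational. There are an SFT $Y$ over $G$ and a locally constant $f:Y\to\mathbb Q$ such that $\int f=\alpha$ for every invariant measure, and $f\sim\alpha$ for at least one invariant measure.*

*Proof.* We may take $\alpha=\sqrt d$ with $d\in\mathbb N$. The conclusion passes from a subgroup to the whole group by taking $Y^G$. It passes from $G=\bigsqcup_{i=1}^nHr_i$ to a finite index subgroup $H$ by replacing $f$ with $\frac1n\sum r_if$. So it suffices to treat $\mathbb Z^2$ and the right-angled pentagon group.

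The Sturmian subshift generated by $\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor$ has a recursively enumerable set of forbidden words. By [AS], [DRS], any such subshift, extended to $\mathbb Z^2$ with constant columns, is a factor of an SFT. Let $f$ be the Sturmian symbol at the origin. The sums of $f-\alpha$ along rows are bounded, so $f\sim\alpha$ for every invariant measure. Such measures exist by amenability.

Now let $\Delta=P$ be a pentagon, convex for $B$. Let $q(c,c')$ be the polarization of $q_P$, and put $Q=\int q$. By Proposition 2, $Q$ is a positive semidefinite form on cocycles, and its kernel is the space of coboundaries.

Let $n=\dim V$. To give a cocycle $a:\Gamma\to V$, we choose $a(s)$ in the $(-1)$-eigenspace of each $s$, which has dimension $n/2$. Each commutation relation is an equation in a joint eigenspace of dimension $n/4$. So cocycles have dimension at least $5n/4>n$, and some cocycle $a:\Gamma\to\Lambda$ is not a coboundary. Regard it as constant on $\Omega$, and scale $\omega$ so that $q(a,a)=1$.

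Put $(t_1,t_2,t_3)=(d^{1/2},d^{3/4},d^{1/4})$. Let $\Gamma$ act on $(V/\Lambda)^3$ by $y_i\mapsto\rho(\gamma)y_i+t_ia(\gamma)$, and let $\theta_i$ be a bounded measurable lift of $y_i$. The cocycles
$$c_i(\gamma)=t_ia(\gamma)+\gamma\theta_i-\theta_i$$
consist of bounded $\Lambda$-valued functions. They satisfy $Q(c_i,c_j)=t_it_j$ and $Q(c_i,a)=t_i$. Put $f=q(c_1,a)$. By Lemma 4, $f\sim\sqrt d$, and the four functions
$$q(c_1,c_1)-d,\qquad q(c_2,c_2)-df,\qquad q(c_3,c_3)-f,\qquad q(c_2,c_3)-d$$
are equivalent to zero. Balance them. Let $Y$ be the SFT defined by these rules and by the cocycle relations for the $c_i(s)$.

For any invariant measure on $Y$, put $\beta=\int f$. Then $\beta=Q(c_3,c_3)\ge0$. The Cauchy–Schwarz inequality for $(c_1,a)$ gives $\beta^2\le d$, and for $(c_2,c_3)$ it gives $d^2\le d\beta^2$. Hence $\beta=\sqrt d$. ∎

*Proof of Theorem 1.* A Coxeter group that is not virtually free contains a surface group [GLR]. The SFT of Proposition 3 is measured. It has no finite orbit, since $f$ has rational mean on a finite orbit.

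The converse is known (compare [Bo]). Pass to a free subgroup of finite index, and recode so that the rules involve only neighbors in its Cayley tree. The frequencies of symbols and of allowed neighboring pairs give a nonzero nonnegative solution of a homogeneous linear system over $\mathbb Z$. So there is such a solution in integers. It gives a finite labelled set with one permutation for each free generator, obeying the rules. Its coding consists of finite orbits. ∎

## §5 Strongly aperiodic tilings of the Davis complex

An infinite right-angled Coxeter group is one-ended exactly when no clique, including the empty one, separates $\Delta$ [D, §8.7].

*Proof of Theorem 2.* Suppose first that a clique separates $\Delta$. We give a measured version of Cohen's obstruction [C].

The group $\Gamma'$ acts on the Bass–Serre tree of the corresponding splitting with trivial edge stabilizers. The quotient is a finite graph with all valences at least two. So $\Gamma'=G*\langle t\rangle$ with $t$ of infinite order.

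Let $X$ be a measured SFT over $\Gamma'$, recoded to have nearest neighbor rules for $t$ and generators of $G$. The law of $(x(1),x(t))$ has equal marginals, so it is a convex combination of uniform laws on directed cycles of allowed pairs. Hence on $X\times[0,1]$ we can replace $t$ by a measure preserving map of finite order $n$ that obeys the same rules. Keep the action of $G$. The coding of the new action gives an invariant measure on $X$ for which $t^n$ fixes almost every point. By Proposition 1, $\Gamma$ has no almost surely strongly aperiodic SFT.

Now let $\Gamma$ be one-ended. If it is virtually $\mathbb Z^n$, then $n\ge2$. The product of the pullbacks of Robinson's SFT [R] under the coordinate projections to $\mathbb Z^2$ is strongly aperiodic. It is measured by amenability, and Proposition 1 applies. Assume from now on that $\Gamma$ is not virtually abelian.

**Step 1. The form.** A non-complete graph without a separating clique has an induced cycle $P_0$ of length at least four [Di].

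Suppose $P_0\subset T\subsetneq S$, and take a component of $\Delta\setminus T$. Its neighbors in $T$ do not form a clique, since that clique would separate $\Delta$. A shortest path through this component between two non-adjacent neighbors is induced. Repeating this, we write
$$S=P_0\cup P_1\cup\dots\cup P_r,$$
where each $P_i$, $i\ge1$, is an induced path meeting the earlier sets exactly in its two non-adjacent endpoints.

Call $P_i$ *long* if it is neither a square nor a path with three vertices. In a new path, only the pair of endpoints can have occurred before. So Lemma 5, applied in turn, gives an admissible $B$ for which all long $P_i$ are convex. We give unassigned non-adjacent pairs the value $-2$. Each long $P_i$ has its own form $\omega$.

Take $\Gamma_0$ and the $V_j$ from Lemma 3, and put $m=[\Gamma:\Gamma_0]$. Let $\Sigma$ be a surface subgroup of finite index in $\langle P_0\rangle$, with standard generators $g_l$. Choose non-adjacent $u,v\in P_0$ and a positive power $g$ of $(uv)^2$ in $\Sigma\cap\Gamma_0$. Then $\rho(g)^2-\tau\rho(g)+1=0$ for an integer $\tau>2$.

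For each $j$ choose a nonzero integer functional $\varphi_j$ on $\Lambda$ that factors through the projection to $V_j$. The map $\pi_j=(\varphi_j,\varphi_j\rho(g))$ induces a surjection $V/\Lambda\to\mathbb T^2$, and
$$\pi_j\rho(g)=A\pi_j,\qquad A=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix}.$$

We use a Markov partition for $A$ [AW]. It gives a mixing topological Markov chain $Z$ and a continuous finite-to-one surjection $\kappa:Z\to\mathbb T^2$ carrying the shift to $A$. This map is an isomorphism from the Parry measure to Haar measure. All but finitely many periodic points have a single preimage; call the remaining ones *exceptional*. The Parry measure of a word $i_0\dots i_n$ is $l_{i_0}r_{i_n}\lambda^{-n}$. Here $\lambda>1$ is the irrational eigenvalue of $A$, and the Perron vectors $l,r$ have entries in $\mathbb Q(\lambda)$.

The preimages of exceptional points are finitely many periodic sequences. For large $n$ there are words of lengths $n$ and $n+1$, both beginning and ending with a given symbol, that occur in none of them. Their measures have ratio $\lambda$. So one of them, say $U$, has irrational measure $\alpha\in\mathbb Q(\lambda)$.

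**Step 2. The tiles.** Take $(Y,f)$ from Proposition 3 for the number $\alpha/m$, with a measure for which $f\sim\alpha/m$. Put
$$\Omega=V/\Lambda\times\Gamma/\Gamma_0\times Y,$$
with the linear action on the torus. Define the following functions on $\Omega$.

- $\theta$ is a bounded measurable lift of the first coordinate, and $c(\gamma)=\theta-\gamma\theta$. Each $c(\gamma)$ takes finitely many values, all in $\Lambda$.
- $\chi$ is the second coordinate.
- $\ell_j$ is the zeroth symbol of $\kappa^{-1}(\pi_j\theta)$, and $\hat\ell_j(x)=(\ell_j(g^nx))_{n\in\mathbb Z}\in Z$.
- $f_j$ is the indicator of the event that $\chi=1$ and $U$ occurs in $\hat\ell_j$ at position zero.

Then $\int f_j=\alpha/m$, so $f_j-f\sim0$ by Lemma 4. By Proposition 2 and Lemma 4, we also have $q_P\sim0$ for every long $P$.

For a path, $q_P$ involves $\theta$, which has infinitely many values. We remove this dependence. Scale $\omega$ so that $h_P=\omega(p_{k-1}-p_0,\cdot)$ takes values in the dual lattice $\Lambda^*$. Since $g-1$ is invertible on $L^\infty(\Omega;V^*)$ and lies in $\sum_l(g_l-1)\mathbb Z\Sigma$, Lemma 2 applies. On an extension we get bounded $\Lambda^*$-valued functions $F_{P,l}$ with
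$$h_P=\sum_l(g_l-1)F_{P,l}.\tag{4}$$
Put
$$\tilde q_P=\sum_{i=1}^{k-1}\omega(p_{i-1},p_i)-\sum_l\big\langle F_{P,l},c(g_l^{-1})\big\rangle .$$
Note that $\langle g_lF,\theta\rangle\sim\langle F,g_l^{-1}\theta\rangle$ for bounded $F$ and $\theta$. Hence
$$\tilde q_P\sim q_P\tag{5}$$
in any system in which (4) holds and the fixed point $\theta$ of $s_0s_k$ is also fixed by the affine action of $\Sigma$. This is the case on our extension of $\Omega$.

Now balance all $f_j-f$, the $\tilde q_P$ for all long paths, and $q_{P_0}$ if $P_0$ is long. Code the resulting system by the functions $c(s)$, $\chi$, $\ell_j$, $F_{P,l}$, the symbol of $Y$, and the balancing functions. Let $X_R$ be the SFT whose allowed patterns of radius $R$ are those of positive probability. It is measured.

For large $R$, the following hold everywhere on $X_R$: the cocycle relations, the equivariance of $\chi$, the rules of $Y$ and $Z$, the identities (4), and the balancing rules. On $X_R$ we *define* $\theta=(1-g)^{-1}c(g)$ by the series of §2. It is continuous.

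The maps $\kappa\hat\ell_j$ and $\pi_j\theta\bmod\mathbb Z^2$ are continuous and agree on the support of our measure. The sets $X_R$ decrease to that support. So for large $R$ the two maps differ on $X_R$ by less than an expansivity constant of $A$. Both carry $g$ to $A$, and therefore
$$\kappa\hat\ell_j=\pi_j\theta\bmod\mathbb Z^2\quad\text{on }X_R.\tag{6}$$
Fix such an $R$ and put $X=X_R$.

**Step 3. Every invariant measure recovers the torus.** Let $\mu$ be any ergodic invariant measure on $X$. Then $\theta$ is the unique fixed point of $g$ for the affine action on $L^2(X,\mu;V)$. We claim that $\Gamma$ fixes it.

If $P_0$ is a square, its generators normalize $\langle g\rangle$, so they fix $\theta$. If $P_0$ is long, then $\int q_{P_0}=0$. Proposition 2 gives a common fixed point of its generators, which must be $\theta$. In particular, $\Sigma$ fixes $\theta$.

Suppose the generators in $P_0,\dots,P_{i-1}$ fix $\theta$. Then $\theta$ is the unique point fixed by the endpoints of $P_i$. If $P_i$ has three vertices, the middle one commutes with both endpoints, so it fixes $\theta$. If $P_i$ is long, (5) gives $\int q_{P_i}=\int\tilde q_{P_i}=0$, and Proposition 2 applies. This proves the claim. Thus
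$$\theta(\gamma x)\equiv\rho(\gamma)\theta(x)\pmod\Lambda\tag{7}$$
for all $\gamma\in\Gamma$ and almost all $x$.

**Step 4. There is no symmetry.** Suppose $\gamma\ne1$ fixes every point of a set of positive measure. Then $\gamma\in\Gamma_0$. After conjugating $\gamma$, we may assume this set lies in $X_0=\{\chi=1\}$. The set $X_0$ has measure $1/m$, and $\Gamma_0$ acts ergodically on it.

Since $\rho$ is faithful on $\Gamma_0$, the element $\gamma$ acts nontrivially on some $V_j$. Let $\theta_j$ and $\Lambda_j$ be the projections of $\theta$ and $\Lambda$ to $V_j\otimes\mathbb R$. Consider the rational subspace
$$N(x)=\{\varphi\in\operatorname{Hom}(V_j,\mathbb Q):\ \varphi(\theta_j(x))\in\mathbb Q\}.$$
By (7), the map $N$ is $\Gamma_0$-equivariant. It has countably many values, so its essential values on $X_0$ form one finite orbit. For almost every $x$ fixed by $\gamma$, the space $N(x)$ contains all functionals $\varphi\circ(\rho(\gamma)-1)$. So these values are nonzero. Each is invariant under a finite index subgroup, and by Lemma 3 it is the whole dual space.

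Hence $\theta_j$ is rational almost everywhere on $X_0$. The equivariant map $\theta_j\bmod\Lambda_j$ then has countably many values, so it is uniformly distributed on a finite orbit. Consequently $\pi_j\theta\bmod\mathbb Z^2$ takes finitely many values on $X_0$, each with rational probability. These values are rational points, hence periodic under $A$.

By (6), each value determines $f_j$. Indeed, a non-exceptional point has one preimage in $Z$, and over an exceptional point $f_j=0$. So $\int f_j$ is rational. But the balancing rule gives $\int f_j=\int f=\alpha/m$, which is irrational.

This contradiction shows that $\mu$-almost every point has trivial stabilizer. By ergodic decomposition, the same holds for every invariant measure. ∎

**Corollary.** *Cocompact Fuchsian groups and one-ended right-angled Artin groups have almost surely strongly aperiodic SFTs. The hyperbolic plane has a finite set of tiles that is almost surely strongly aperiodic with respect to its full isometry group.*

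*Proof.* These groups are commensurable with one-ended right-angled Coxeter groups; for Artin groups see [DJ]. Apply Proposition 1.

For the plane, take the SFT $X$ for the reflection group $W$ of the regular right-angled pentagon. Include the parity of chambers, so that no color is opposite to itself. Replace the colors by distinct asymmetric notches, as in the geometric resolution of [DS]. The space of tilings is then $\operatorname{Isom}(\mathbb H^2)\times_WX$. Its invariant measures are induced from those of $X$, and its stabilizers are conjugate to those of $X$. ∎

REMARK. In Theorems 1 and 2 we can also have an invariant measure whose whole support consists of limit strongly aperiodic tilings. Add an unconstrained bit to each tile, and take the product with an invariant measure on a free subshift of $\{0,1\}^\Gamma$, which exists by [ST].

QUESTION. Two stronger statements are not settled here. Does Theorem 2 hold for all Coxeter groups? Does a hyperbolic surface group have a measured SFT in which *every* point has trivial stabilizer?
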